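# Depth-Resolved Re-Simulation for Pre-Training Provably Robust Physics Foundation Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Re-simulation-based self-supervised learning (RS3L) pre-trains a network on events that share a simulation history up to one intervention point. Its robustness has been measured on a few generator variations, and its frozen backbone is much less accurate than a fine-tuned one. We propose depth-resolved re-simulation, in which the intervention point is random. We prove that the resulting alignment loss of a tagger equals its squared worst-case Wasserstein sensitivity over an infinite-dimensional class of unseen simulators. We then give a label-free loss whose excess equals the total distance of the frozen backbone from the optimal trade-off between accuracy and robustness. We determine the exact worst-case factor lost by methods limited to $K$ intervention points. It is unbounded for every fixed $K$, which covers RS3L and its successors. With suitable weights, the same loss yields the asymptotically smallest statistical plus systematic uncertainty that any analysis can quote. All results are analytic.

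## I. Introduction

A foundation model is trained once and reused for many tasks. In the physical sciences it is often trained on simulation, so every task inherits its dependence on the simulator's errors. A pre-training strategy should therefore be judged on both accuracy and robustness.

Harris et al. [1] addressed both with RS3L. They fix a hard-scattering event, re-run the parton shower and detector simulation, and align the resulting jets with a contrastive loss. Their Higgs-tagging results show a trade-off. At 30% signal efficiency, a frozen backbone has a QCD rejection of 140, and the Wasserstein distance between its outputs on Pythia and Herwig jets is $1.08\times10^{-3}$. Fine-tuning all weights raises the rejection to 1325 and the distance to $1.40\times10^{-2}$. This leaves open what the best trade-off is, whether a frozen backbone can reach it, and what happens for a simulator that was never sampled.

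Our starting point is that the stages of a simulation are not equally reliable. Hard emissions are calculable, whereas hadronization is modeled. A single intervention treats all later fluctuations alike. Intervening at a random depth lets us penalize each fluctuation according to how little we trust the stage that produced it.

The closest successor of RS3L is by Rieck et al. [2], who move the intervention to the end of the shower and note that any stage could serve. Other pre-training objectives are compared in [3], and Sophon++ [4] matches jets to generator-level records. The trade-off between performance and resilience has been mapped empirically [5]. Adversarial training [6], inference-aware training [7] and MACK [8] reduce sensitivity to supplied variations or samples, which need not cover the true modeling error [9].

We use several established ideas. The spectral and sufficiency theories of contrastive learning [10–12] describe accuracy for one augmentation law, and [11] proves minimax optimality of the leading eigenfunctions in that setting. Variance controls sensitivity to divergence-bounded perturbations [13], and conditional variance penalties give robustness to domain shift [14]. The algebraic form of our loss is the orbital minimization functional, applied to neural networks in [15]. Our measurement bound follows the least-favorable-direction method of [16].

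The contributions of this work are:

- An exact formula for the worst-case Wasserstein sensitivity of any tagger, computable by re-seeding the nominal simulator (Theorem 1).
- A pre-training loss under which a frozen backbone with a linear head matches the best possible tagger, up to explicit error terms (Theorem 2).
- Matching upper and lower bounds on the cost of using only $K$ intervention points, for any loss or architecture (Theorem 3).
- Optimality of the resulting measurements among all estimators (Theorem 4).

We use the language of jets, but the theorems hold for any staged simulator. We report no trainings and claim no benchmark scores.

## II. Methods

### A. The simulation chain and its augmentations

The nominal simulator $P$ generates states $Y_0,\dots,Y_T$ in standard Borel spaces. The hard process is $Z=Y_0$, and the observed jet $X$ is a function of $Y_T$. A stage may be an interval of shower evolution, hadronization, or the detector response.

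Unmarked expectations, inner products and norms refer to $L^2(P)$. An *observable* is a square-integrable function $f(X)$. A *task* is a square-integrable function $g(Z)$, such as a class indicator. Write $\Pi=\mathbb E[\,\cdot\mid X]$ and $E_t=\mathbb E[\,\cdot\mid Y_0,\dots,Y_t]$. The operators

$$D_0=E_0,\qquad D_t=E_t-E_{t-1}\quad(t\ge1)$$

are mutually orthogonal projections that sum to the identity.

The augmentation $X^{(t)}$ keeps $Y_0,\dots,Y_t$ and re-runs the remaining stages with a new seed. Thus $X^{(0)}$ is the seed augmentation of RS3L. Conditional independence gives $\mathbb E[f(X)f(X^{(t)})]=\|E_tf\|^2$, and hence the standard identity

$$\tfrac12\,\mathbb E\big(f(X)-f(X^{(t)})\big)^2=\sum_{s>t}\|D_sf\|^2. \tag{1}$$

### B. Alternative simulators and the downstream objective

An *alternative simulator* is any law $Q$ with the same distribution of $Z$ and with $dQ/dP=1+u$, $u\in L^2(P)$. In particular $D_0u=0$.

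A generator with different internal variables is included whenever its law of $(Z,X)$ has a square-integrable density relative to the nominal one. Reweighting the nominal histories by that density reproduces its jets.

Let $\chi_t^2=\|E_tu\|^2$ be the $\chi^2$ divergence accumulated up to stage $t$. Choose numbers $\mu_t\ge0$ with $\mu_T=1$, and define the discrepancy $\rho$ by

$$\rho(Q)^2=\sum_{t=1}^T\mu_t\chi_t^2=\sum_{t=1}^T\frac{\|D_tu\|^2}{b_t^2},\qquad b_t^{-2}=\sum_{s\ge t}\mu_s. \tag{2}$$

Then $0<b_1\le\dots\le b_T=1$, and $b_t$ is the relative size of the error allowed at stage $t$. The choice $b_t\equiv1$ gives the ordinary $\chi^2$ divergence.

We draw the intervention depth $\tau\in\{0,\dots,T-1\}$ independently of the event, with

$$\Pr(\tau<t)=b_t^2. \tag{3}$$

As in [1], robustness is measured by the 1-Wasserstein distance $d_W$ between the output distributions $P_f$ and $Q_f$. We take the worst case and define the *sensitivity*

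$$S(f)=\sup_{Q\ne P}\frac{d_W(P_f,Q_f)}{\rho(Q)}.$$

For $\lambda\ge0$, the downstream objective is

$$J(f;g)=\|f-g\|^2+\lambda S(f)^2,\qquad J^*(g)=\min_fJ(f;g). \tag{4}$$

For a class indicator, the first term is the Brier score. The minimum runs over all observables, so no fine-tuned or fully supervised network can go below it. At $\lambda=0$ the minimizer is the class posterior, which has the optimal ROC curve. Increasing $\lambda$ moves it along the Pareto frontier of Brier score and sensitivity.

Theorem 1 will show that

$$J(f;g)=\|f-g\|_W^2,\qquad \langle f,f'\rangle_W=\langle f,Wf'\rangle,\qquad W=\sum_{t=0}^Tw_tD_t, \tag{5}$$

with the *tagging weights* $w_0=1$ and $w_t=1+\lambda b_t^2$. We also use (5) to define $J$ for arbitrary positive weights with $w_0=1$, and write $w_{\min}$ for the smallest weight.

### C. The backbone and its loss

Let $\phi=(\phi_1,\dots,\phi_N)$ be an encoder of any architecture, whose components are observables. Put $\delta_t=\phi(X)-\phi(X^{(t)})$ and

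$$C=\mathbb E\big[\phi(X)\phi(X^{(0)})^{\top}\big],\qquad G=\mathbb E[\phi\phi^{\top}]+\frac12\sum_{t=0}^{T-1}(w_{t+1}-w_t)\,\mathbb E[\delta_t\delta_t^{\top}].$$

By (1), polarization and telescoping,

$$C_{ab}=\langle D_0\phi_a,D_0\phi_b\rangle,\qquad G_{ab}=\langle\phi_a,\phi_b\rangle_W. \tag{6}$$

The pre-training loss is

$$\mathcal L(\phi)=-2\operatorname{tr}C+\operatorname{tr}(GC). \tag{7}$$

For the tagging weights, four jets give an unbiased estimate of this loss, whatever the value of $T$. Let $(z,z')$ be the embeddings of a pair branched at depth 0. Let $(y,y')$ be those of an independent pair branched at depth $\tau$. Then $\mathcal L$ is the expectation of

$$-2\,z\cdot z'+(z\cdot y)(z'\cdot y)+\frac\lambda2\,\big(z\cdot(y-y')\big)\big(z'\cdot(y-y')\big).$$

The first term aligns jets from the same hard process, and the second prevents collapse. The third suppresses fluctuations from unreliable stages. Neither labels nor a second generator are needed.

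### D. Heads on the frozen backbone

For a task $g$, we use the linear head

$$A_\phi g=\mathbb E[g\phi]\cdot\phi.$$

Given only $m$ independent labeled jets, we use

$$\hat f=(G^{-1}\hat c)\cdot\phi,\qquad \hat c=\frac1m\sum_{i=1}^m g(Z_i)\phi(X_i).$$

Linearly dependent components of $\phi$ are dropped before inverting $G$. Since $G$ requires no labels, we treat it as known.

## III. Results

### A. Understanding the alignment term

**Theorem 1.** *For every observable $f$,*

$$S(f)^2=\tfrac12\,\mathbb E\big(f(X)-f(X^{(\tau)})\big)^2=\sum_{t=1}^Tb_t^2\|D_tf\|^2. \tag{8}$$

*For every encoder $\phi$ and every alternative simulator $Q$,*

$$d_W(P_\phi,Q_\phi)^2\le\rho(Q)^2\cdot\tfrac12\,\mathbb E\big|\phi(X)-\phi(X^{(\tau)})\big|^2. \tag{9}$$

*Proof.* Averaging (1) with the law (3) gives the second equality in (8). Denote this quadratic form by $\mathcal E(f,f)$.

Let $h:\mathbb R^N\to\mathbb R$ be 1-Lipschitz and put $F=h\circ\phi$. Since $D_0u=0$, the Cauchy–Schwarz inequality and (2) give

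$$\mathbb E_QF-\mathbb EF=\sum_{t\ge1}\langle D_tu,D_tF\rangle\le\rho(Q)\sqrt{\mathcal E(F,F)}.$$

The re-simulation form of $\mathcal E$ and the Lipschitz property give

$$\mathcal E(F,F)\le\tfrac12\,\mathbb E|\phi(X)-\phi(X^{(\tau)})|^2.$$

By Kantorovich–Rubinstein duality, $d_W$ is the supremum of $\mathbb E_QF-\mathbb EF$ over such $h$. This proves (9), and the case $N=1$ gives $S(f)^2\le\mathcal E(f,f)$.

For the converse, assume $\mathcal E(f,f)>0$. Let $f_M$ be $f$ clipped to $[-M,M]$, and set

$$u=\epsilon\sum_{t\ge1}b_t^2D_tf_M.$$

This function is bounded and satisfies $D_0u=0$, so it defines an alternative simulator for small $\epsilon>0$. Its discrepancy is $\epsilon\sqrt{\mathcal E(f_M,f_M)}$, and it shifts the mean of $f$ by $\epsilon\,\mathcal E(f,f_M)$. The Wasserstein distance is at least the shift of the mean, so

$$S(f)\ge\frac{\mathcal E(f,f_M)}{\sqrt{\mathcal E(f_M,f_M)}}\longrightarrow\sqrt{\mathcal E(f,f)}\qquad(M\to\infty).\qquad\blacksquare$$

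Equation (5) follows because $D_tg=0$ for $t\ge1$.

Harris et al. asked whether re-seeding alone can improve robustness to another generator. For a frozen backbone, Theorem 1 answers this in the worst-case sense. Take $b_t\equiv1$, so that $\tau=0$, and let $\bar c$ be the mean cosine similarity of re-seeded, unit-normalized embeddings. Any $L$-Lipschitz head then has

$$d_W\le L\sqrt{\chi^2(Q\|P)\,(1-\bar c)}$$

for every alternative $Q$. General $b_t$ extend this bound to errors that depend on the stage.

### B. Tagging on top of the frozen backbone

Let $Ag$ be the minimizer of $J(\cdot\,;g)$. By (5), it is the $W$-orthogonal projection of $g$ onto the closed subspace of observables. Since $Wg=g$, every observable $f$ satisfies

$$\langle f,Ag\rangle_W=\langle f,g\rangle,\qquad J(f;g)=J^*(g)+\|f-Ag\|_W^2. \tag{10}$$

Assume that $\sum_k\|\Pi g_k\|^2<\infty$ for an orthonormal basis $(g_k)$ of tasks. This holds if $Z$ takes finitely many values. More generally, it holds if the law of $(Z,X)$ has a square-integrable density relative to the product of its marginals.

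Taking $f=Ag$ in (10) gives $\|Ag\|_W\le\|\Pi g\|/\sqrt{w_{\min}}$. Hence $A$ is a Hilbert–Schmidt operator from tasks to observables, the latter carrying the $W$-norm. Let $\sigma_1\ge\sigma_2\ge\dots$ be its singular values, and define the excess loss

$$\Delta(\phi)=\mathcal L(\phi)+\sum_k\sigma_k^2.$$

**Theorem 2.**

*(a) For every encoder and every orthonormal basis of tasks,*

$$\Delta(\phi)=\sum_k\big[J(A_\phi g_k;g_k)-J^*(g_k)\big]. \tag{11}$$

*In particular, $J(A_\phi g;g)\le J^*(g)+\Delta(\phi)\|g\|^2$ for every task.*

*(b) The minimum of $\Delta$ over $N$-dimensional encoders is $\sum_{k>N}\sigma_k^2$. Every minimizer satisfies*

$$\sup_{\|g\|=1}\big[J(A_\phi g;g)-J^*(g)\big]=\sigma_{N+1}^2.$$

*No $N$-dimensional encoder achieves a smaller value with any choice of linear heads.*

*(c) If $|g|\le1$, the head fitted to $m$ labeled jets satisfies*

$$\mathbb E\,J(\hat f;g)\le J^*(g)+\Delta(\phi)\|g\|^2+\frac{N}{m\,w_{\min}}. \tag{12}$$

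*Proof.* (a) Put $c_k=\mathbb E[g_k\phi]$. By (6) and (10),

$$\|A_\phi g_k-Ag_k\|_W^2=c_k^{\top}Gc_k-2|c_k|^2+\|Ag_k\|_W^2.$$

Parseval's identity gives $\sum_kc_kc_k^{\top}=C$. Summing over $k$ therefore yields

$$\|A_\phi-A\|_{\rm HS}^2=\Delta(\phi).$$

By (10), this is (11). The bound for a single task follows by extending $g/\|g\|$ to a basis.

(b) The operator $A_\phi$ has rank at most $N$. By the Eckart–Young theorem, its squared Hilbert–Schmidt distance from $A$ is at least $\sum_{k>N}\sigma_k^2$, with equality exactly for truncated singular value decompositions.

Choose singular vectors with $Ag_k=\sigma_ke_k$. For $\sigma_k>0$, (10) gives $\langle e_k,g\rangle=\langle e_k,Ag\rangle_W=\sigma_k\langle g_k,g\rangle$. Thus $\phi=(e_1,\dots,e_N)$, padded with zeros if $A$ has lower rank, realizes such a truncation. Every truncation has operator-norm error $\sigma_{N+1}$.

Conversely, given any $N$ observables, there is a unit task $g$ in the span of $g_1,\dots,g_{N+1}$ such that $Ag$ is $W$-orthogonal to all of them. Every linear head then has excess at least $\|Ag\|_W^2\ge\sigma_{N+1}^2$.

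(c) With $c=\mathbb E[g\phi]$, we have $J(a\cdot\phi;g)=a^{\top}Ga-2a\cdot c+\|g\|^2$. The minimum is at $a=G^{-1}c$ and is at most $J(A_\phi g;g)$. Replacing $c$ by $\hat c$ increases it on average by

$$\mathbb E\,(\hat c-c)^{\top}G^{-1}(\hat c-c)\le\frac1m\operatorname{tr}\big(G^{-1}\mathbb E[\phi\phi^{\top}]\big)\le\frac N{m\,w_{\min}},$$

because $G\succeq w_{\min}\mathbb E[\phi\phi^{\top}]$. $\blacksquare$

For tagging, $w_{\min}=1$. Unfreezing the backbone can therefore improve the expected objective by at most $\Delta+N/m$. The label term depends on neither the network size nor $\lambda$. Parts (a) and (c) apply to imperfectly trained encoders, and they require no spectral gap or class separability. If $Z$ takes at most $N$ values, the minimum of $\Delta$ is zero.

Known generator variations $Q_j$ can also be used. Adding penalties $\lambda_j(\mathbb E_{Q_j}f-\mathbb Ef)^2$ to $J$ adds the rank-one operators $\lambda_j u_j\otimes u_j$ to $W$. It also adds to $G$ the outer products of the mean shifts of $\phi$, with the same weights. The proof used only that $W$ is bounded, $W\succeq w_{\min}$ and $Wg=g$, so Theorem 2 still holds.

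### C. Comparison with a limited number of intervention points

#### 1. The exact worst-case cost

Define $\kappa(r)=(1+r)^2/(4r)$, which is increasing for $r\ge1$. The following lemma is the classical Kantorovich bound for misweighted least squares (see [17]).

**Lemma.** *Suppose $w_t\le c\,w'_t\le r\,w_t$ for all $t$ and some $c>0$. If $f'$ is optimal for the weights $w'$, then under the weights $w$ it has $J(f';g)\le\kappa(r)J^*(g)$.*

*Proof.* Work in the $W$ inner product. The operator $M=\sum_t(cw'_t/w_t)D_t$ is self-adjoint with spectrum in $[1,r]$, so $(M-1)(r-M)\succeq0$. Put $e'=f'-g$ and $e=Ag-g$. Since $e'-e$ is an observable, optimality of $f'$ gives $\langle Me',e'-e\rangle=0$. Hence

$$2\sqrt r\,\|Me'\|\|e'\|\le\|Me'\|^2+r\|e'\|^2\le(1+r)\langle Me',e'\rangle\le(1+r)\|Me'\|\|e\|.$$

If $e'\ne0$, divide by $\|Me'\|$ and square. $\blacksquare$

One consequence is that a single frozen backbone can serve a whole range of $\lambda$. Concatenate encoders trained at $1+\lambda=1,4,\dots,4^k$, each with excess loss at most $\Delta$. Every $1+\lambda\le2\cdot4^k$ is within a factor 2 of a training value. The lemma with $r=2$ and the triangle inequality give a linear head with

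$$\sqrt J\le\sqrt{\tfrac98J^*}+\sqrt{2\Delta}\,\|g\|.$$

Now consider Markov simulators. A *$K$-depth procedure* is given the exact joint law of $Z$, $X$ and the states at up to $K$ intermediate depths. It may choose these depths adaptively and at random. For each task it returns an arbitrary observable. It thus has unlimited labels, capacity, and re-simulations from depth 0 and from its chosen depths.

Seed-based RS3L followed by any fine-tuning has $K=0$. So does supervised, masked or generative pre-training on jets and hard-process labels. The method of [2] has $K=1$. Supervision with generator records, as in [4], uses one depth per intermediate snapshot.

Fix weights $1\le w_1\le\dots\le w_T$. The chosen depths cut the stages $1,\dots,T$ into at most $K+1$ consecutive blocks. Let $r_K$ be the smallest achievable value of the largest ratio of two weights in one block.

**Theorem 3.**

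*(a) There is a $K$-depth procedure with $J\le\kappa(r_K)J^*$ for every Markov simulator and every task.*

*(b) For every $\eta>0$, there is a finite family of finite-state Markov simulators, with a common finite set of binary tasks, such that every $K$-depth procedure satisfies*

$$\mathbb E\max_g\frac{J(\hat f_g;g)}{J^*(g)}\ge\kappa(r_K)-\eta$$

*on some member of the family. Here $\hat f_g$ is its output for task $g$, and the expectation is over its own randomness.*

*Proof.* (a) Take optimal cuts, and replace each $w_t$ with $t\ge1$ by the largest weight $w'_t$ in its block. The differences $w'_{t+1}-w'_t$ vanish except at depth 0 and at the cuts. By (1), the procedure can therefore evaluate and minimize the $w'$ objective. Since $w_t\le w'_t\le r_Kw_t$, the lemma applies.

(b) Assume $r_K>1$, since otherwise there is nothing to prove.

*Construction.* For each pair of stages $p=(i,j)$ with $1\le i<j\le T$, the hard state contains an independent uniform sign $Z_p$. Two registers are initialized to $Z_p$. At stage $i$, one register is multiplied by an independent random sign of mean $\alpha\in(0,1)$. At stage $j$, the same is done to the other.

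An *orientation* $o_p$ specifies which register is changed first. The state consists of $Z$ and all registers, and $X$ lists the final registers. The tasks are the $Z_p$. The family is indexed by the orientations, which we draw independently and uniformly.

*What the procedure learns.* Different pairs evolve independently. If no chosen depth $t$ satisfies $i\le t<j$, then at every inspected depth either both or neither of the two multiplications has occurred. The supplied law then does not depend on $o_p$.

Condition on the procedure's internal randomness and on all answers it receives. The orientations of pairs lying within one block remain uniform. Among these pairs, choose $p=(i,j)$ with $w_j/w_i\ge r_K$.

*Reduction to two coefficients.* Let $f$ be the output for task $Z_p$. Average $f$ over the variables of all other pairs. Then take its odd part under $Z_p\to-Z_p$, holding the random multipliers fixed. Both operations are orthogonal projections that commute with every $E_t$ and fix $Z_p$, so neither increases $J$.

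The result is $a_1X_1+a_2X_2$, where $X_1,X_2$ are the final registers of $p$. The coefficients do not depend on $o_p$, because the law of $X$ does not. With $a=a_1+a_2$ and $v=1-\alpha^2$, the objective of this function is

$$(\alpha a-1)^2+v\,(w_ia_1^2+w_ja_2^2)$$

for one orientation. For the other, $w_i$ and $w_j$ are exchanged.

*Comparison.* At fixed $a$, the minimum of the last bracket is $ha^2$, where $h=w_iw_j/(w_i+w_j)$. Its average over the two orientations is at least $\bar ha^2$, where $\bar h=(w_i+w_j)/4$. Minimizing over $a$ gives

$$J^*(Z_p)=\frac{vh}{\alpha^2+vh},\qquad \mathbb E_{o_p}J(f;Z_p)\ge\frac{v\bar h}{\alpha^2+v\bar h}.$$

As $\alpha\to1$, the ratio of these expressions tends to $\bar h/h=\kappa(w_j/w_i)\ge\kappa(r_K)$. There are finitely many pairs, so one $\alpha$ works for all of them to accuracy $\eta$. The bound holds on average over the family, and hence for some member. $\blacksquare$

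The lower bound survives any extra training data whose law is independent of the orientations. This includes runs with $\alpha$ changed at all stages together, and runs of a fixed second generator from the same $Z$. These are the analogues of the radiation-scale and Herwig augmentations in [1]. Variations that single out individual stages are not covered.

For RS3L, the worst-case factor is $\kappa(w_T/w_1)\ge w_T/(4w_1)$. On the same simulators, minimizers of (7) with sufficiently large $N$ achieve factor 1. For $w_t=2^t$ we have $r_K=2^{\lceil T/(K+1)\rceil-1}$, so every fixed $K$ loses an unbounded factor as $T$ grows. On the other hand, $K\ge\log_2(w_T/w_1)$ always gives $r_K\le2$. Thus $\Theta(\log(w_T/w_1))$ depths are sufficient for a constant factor, and necessary in the worst case.

#### 2. A solvable shower

A large gap also appears in the independent-emission picture of a shower, where multiplicity is the optimal discriminant [18]. Let each stage cover a factor of two in transverse momentum, so that $2^T=p_{\rm T}/\Lambda$ for a hadronic scale $\Lambda$.

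As an idealization, let the emission strength $Z$ be Gamma distributed with shape and rate $k$. Given $Z$, the stages produce independent counts $\nu_t\sim\mathrm{Poisson}(aZ)$. We observe $X=(\nu_1,\dots,\nu_T)$, and the task is $g=Z$. The nominal posterior depends only on $\nu=\sum_t\nu_t$. Its mean is $(k+\nu)/(k+aT)$, with mean squared error $1/(k+aT)$.

Put $H=\sum_{t\ge1}1/w_t$ and $\zeta=1/(k+aH)$. Then

$$Ag=1+\zeta\sum_{t\ge1}\frac{\nu_t-a}{w_t},\qquad J^*=\frac1{k+aH}. \tag{13}$$

To verify this, call the proposed observable $f$. Its components are $D_0(f-Z)=-\zeta k(Z-1)$ and $D_t(f-Z)=\zeta(\nu_t-aZ)/w_t$. Hence

$$W(f-Z)=\zeta\,[\,k+\nu-(k+aT)Z\,].$$

This has zero conditional mean given $X$, so $f$ is the $W$-projection of $Z$. The components give $J=\zeta^2(k+aH)=\zeta$.

The best function of $\nu$ alone, and its value of $J$, are obtained by replacing each $w_t$ in (13) and in $H$ by $\bar w=T^{-1}\sum_{t\ge1}w_t$. The same verification applies after conditioning on $(\nu,Z)$, because $\mathbb E[\nu_t\mid\nu,Z]=\nu/T$.

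Now let the modeling error fall inversely with the emission scale, $b_t=2^{t-T}$. Take $T$ even and $\lambda=2^T$. Then $w_t\le2$ for $t\le T/2$, so $H\ge T/4$, whereas $T/\bar w\le T^22^{-T}$. Consequently $J^*\to0$ as $T\to\infty$. The best function of the nominal posterior instead has $J\to1/k$, the value for a constant prediction.

The observable (13) has at most four times the Bayes mean squared error, and

$$S(Ag)^2\le\frac{J^*}{\lambda}\le\frac4{aT}\,\frac{\Lambda}{p_{\rm T}}.$$

By (8), the Bayes estimator has $S^2\ge a/(k+aT)^2$. A constant factor in accuracy thus turns a logarithmically small sensitivity into a power-suppressed one. The weights $1/w_t$ act as a smooth version of the cut on soft emissions that is imposed by hand in [19].

### D. Out-of-distribution measurement task

Finally, we let the hard process also differ from the simulation, and we measure a quantity such as a class fraction. We observe $n$ independent jets from a law $Q$ with density $1+h/\sqrt n$, where $h$ is bounded and has mean zero. In this scaling, statistical and systematic errors are comparable. The target is $\theta=\mathbb E_Qg$ for a nonzero task with $\mathbb Eg=0$.

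Fix scales $\beta_0,\dots,\beta_T>0$, which need not be ordered. Put $B=\sum_t\beta_t^2D_t$ and $\varrho(h)^2=\langle h,B^{-1}h\rangle$. A sequence of estimators *supports* the uncertainties $(\sigma_{\rm stat},\sigma_{\rm syst})$ if, for every such $h$,

$$\limsup_{n\to\infty}\ n\,\mathbb E_Q(\hat\theta_n-\theta)^2\le\sigma_{\rm stat}^2+\varrho(h)^2\sigma_{\rm syst}^2. \tag{14}$$

The systematic term includes the dependence on the simulated hard-process spectrum. The estimator may use all of $P$ and the $n$ jets in any way, including profiling or domain adaptation.

**Theorem 4.** *Set $w_t=(1+\beta_t^2)/(1+\beta_0^2)$ and $\gamma=\beta_0^2/(1+\beta_0^2)$. The smallest value of $\sigma_{\rm stat}^2+\sigma_{\rm syst}^2$ supported by any estimator is*

$$R^*=\gamma\big(\|g\|^2+\beta_0^2J^*(g)\big).$$

*The sample mean of $\gamma Ag$ attains it. In the setting of Theorem 2, the sample mean of $\gamma A_\phi g$, centered under $P$, supports a total of at most $R^*+\gamma\beta_0^2\Delta(\phi)\|g\|^2$.*

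*Proof. Upper bound.* Let $f$ be a centered observable. Its sample mean has variance at most $(1+\|h\|_\infty/\sqrt n)\|f\|^2/n$ and bias $\langle f-g,h\rangle/\sqrt n$. By Cauchy–Schwarz, it supports $(\|f\|,\|f-g\|_B)$, where $\|f\|_B^2=\langle f,Bf\rangle$. Completing the square gives

$$R(f):=\|f\|^2+\|f-g\|_B^2=\gamma\|g\|^2+(1+\beta_0^2)\|f-\gamma g\|_W^2.$$

The minimizer is $f^*=\gamma Ag$, with value $R^*$. Centering cannot increase $R$, because constants are eigenvectors of $B$ orthogonal to $g$. In particular, $f^*$ is centered. The bound for the frozen backbone follows from Theorem 2(a).

*Lower bound.* We use the van Trees inequality [20]. Consider a regular model with parameter $s$ and Fisher information $I(s)$, and a smooth, compactly supported prior with Fisher information $I_0$. Any estimator of $cs$ has prior-averaged squared error at least $c^2/(\mathbb E\,I(s)+I_0)$.

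Apply this to the perturbations $sh$, for which $\sqrt n\,\theta=s\langle g,h\rangle$. The information in $n$ jets is

$$I(s)=\mathbb E\,\frac{(\Pi h)^2}{1+s\,\Pi h/\sqrt n}\longrightarrow\|\Pi h\|^2,$$

uniformly for bounded $s$. Clip $\sqrt n\,\hat\theta_n$ to a bounded interval containing all target values allowed by the prior. This makes the errors bounded without increasing them. The reverse Fatou lemma then allows (14) to be averaged over the prior.

Let the prior approach a centered Gaussian of variance $v$ through smooth truncations, so that $I_0\to1/v$. We obtain

$$\sigma_{\rm stat}^2+v\,\varrho(h)^2\sigma_{\rm syst}^2\ge\frac{\langle g,h\rangle^2}{\|\Pi h\|^2+1/v}. \tag{15}$$

Both sides are continuous in $h$, so (15) extends to all centered $h\in L^2(P)$.

Choose $h=B(g-f^*)$. Stationarity of $R$ at $f^*$ gives $\Pi h=f^*$, so $h$ is centered. Also $h\neq0$, since otherwise $g=f^*=0$. Moreover,

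$$\varrho(h)^2=\|g-f^*\|_B^2,\qquad\langle g,h\rangle=\|g-f^*\|_B^2+\|f^*\|^2=R^*.$$

With $v=\varrho(h)^{-2}$, inequality (15) becomes $\sigma_{\rm stat}^2+\sigma_{\rm syst}^2\ge R^*$. $\blacksquare$

## IV. Outlook

Randomizing the intervention point makes re-simulation an exact measure of worst-case simulator dependence. With the loss (7), a frozen backbone reaches the optimal trade-off between accuracy and robustness, up to its excess pre-training loss and a label term $N/m$. Strategies with a fixed number of intervention points cannot match this guarantee, even with unlimited data and fine-tuning.

The results have three limitations. First, the stage scales are physics inputs, and the guarantees concern simulators with finite $\chi^2$ divergence from the nominal one. The shift caused by a particular generator may be well below the worst case. Second, the theorems concern population losses. They do not show that gradient descent reaches a small $\Delta$, and the dimension needed depends on the decay of the $\sigma_k$. Third, the separations are proved for constructed simulators and an idealized shower.

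The size of the gain for LHC jets therefore remains to be measured. Doing so requires a sample branched at several shower scales, on which (8) could also be used to evaluate existing taggers without retraining them.

## Data Availability

No data were generated or analyzed. The numerical values in the Introduction are quoted from [1].
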